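# A short proof of the Chen–Dyer theorem on $B\times B$-orbits and twisted Bruhat order

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen and Dyer embedded Springer's poset of $B\times B$-orbits, and its analogue for any finitely generated Coxeter group, in a twisted Bruhat order, preserving $R$-polynomials. We prove their theorem in full using only textbook facts about Coxeter groups. The main point is that the twisted $R$-polynomials are scalar products in the ordinary Hecke algebra.

## 1. Introduction

**Previous results.** Springer [S] described the poset $V$ of $B\times B$-orbits in the wonderful compactification of an adjoint group. He also constructed a duality map $\Delta$, whose coefficients $\tilde b_{v,v'}$ are analogues of the Kazhdan–Lusztig $R$-polynomials. He extended the definitions to any finitely generated Coxeter group $W$ and conjectured that $\Delta$ remains an involution.

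Chen and Dyer [CD, Theorem 2.3] identified $V$ with a locally closed subset of a larger Coxeter group $\hat W$ in a twisted Bruhat order $\le_A$. They identified the $\tilde b_{v,v'}$ with the polynomials $R^A_{x,y}$ of that order, and deduced the conjecture. I know of no other proof of their theorem; the recent paper [HX2, §2.4] quotes it from [CD].

The proof in [CD] rests on Dyer's general theory of twisted orders [D1, D2]. It uses the left and right lifting properties, a completed Hecke bimodule with a compatible involution, and a result on intervals inside parabolic cosets. Two inductions, the second with several cases, then compute certain $R^A_{x,y}$. The order isomorphism is deduced last, from the facts that $\tilde b$ and $R^A$ are nonzero exactly on comparable pairs. For $R^A$ this comes from the theory of reflection orders.

**What is new.** The theorem is Chen and Dyer's. The contribution here is a proof that assumes none of the results in the preceding paragraph. Write $x\in\hat W$ as $wb$, with $b\in W$ and $w$ minimal in $xW$. Put $E_x=\overline{T_w}\,T_b$ in the ordinary Hecke algebra of $\hat W$. We prove directly that

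$$\{y: x\le_A y\}=\{gh: g\le w,\ h\in W,\ h\ge b\},\qquad R^A_{x,y}=\langle E_x,\overline{E_y}\rangle ,$$

where the standard basis is orthonormal. The first formula gives local closedness and the order isomorphism without any polynomials. With the second, Springer's left and right recursions both express the self-adjointness of $T_s$, and his initial condition is obtained by expanding one product. Section 6, which is not needed for the theorem, includes a self-contained deduction of Springer's conjecture.

**Credits.** The first formula is known. An equivalent form, for the opposite order, is used in [HX1, §2.3]; see also [BH]. For Weyl groups, the resulting criterion (10) for the order on $V$ appears in [HT, §6]. The $E_x$ are instances of Dyer's twisted standard bases; see [G]. For finite Coxeter groups, expressions for ordinary and twisted $R$-polynomials as Hecke algebra traces appear in [GL, Theorem 2.3] and [GLTW, §5]. The second formula carries that idea over to the twist by a possibly infinite parabolic subgroup. No result of these papers is assumed below.

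## 2. Definitions and statement

Let $(W,S)$, with $S$ finite, be a standard parabolic subsystem of a Coxeter system $(\hat W,\hat S)$. Assume there is a bijection $\theta:S\to\hat S\setminus S$ such that, for $r,s\in S$, the elements $r$ and $\theta(s)$ commute if and only if $r\ne s$. Fix a total order on $S$. For $I\subseteq S$, let $z_I$ be the product of the $\theta(s)$, $s\in S\setminus I$, in increasing order.

Write $\ell$ and $\le$ for the usual length and Bruhat order. Write $W^I$ and $\hat W^S$ for the sets of minimal representatives of $W/W_I$ and $\hat W/W$.

**The Hecke algebra.** Let $\mathcal R=\mathbb Z[u,u^{-1}]$ and $\alpha=u-u^{-1}$. The Hecke algebra $H$ of $\hat W$ has $\mathcal R$-basis $(T_x)$. Its relations are $T_xT_y=T_{xy}$ when lengths add, and $T_s^2=1+\alpha T_s$ for $s\in\hat S$. The bar involution is the ring involution with $\bar u=u^{-1}$ and $\overline{T_s}=T_s^{-1}=T_s+\bar\alpha$. The classical $R$-polynomials are defined by

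$$\overline{T_y}=\sum_{x\le y}R_{x,y}T_x ,$$

with $R_{x,y}=0$ if $x\not\le y$. Our $T_x$ and $R_{x,y}$ are the $\tilde T_x$ and $\tilde R_{x,y}$ of [CD].

**Springer's objects** [CD, §1]. Let

$$V=\{[I,a,b]: I\subseteq S,\ a\in W^I,\ b\in W\},\qquad d([I,a,b])=\ell(b)-\ell(a)+|I|.$$

The order on $V$ is generated by two relations, both requiring $I\subseteq J$:

- $[I,a,b]\le_1[J,a',b']$ if $a'\le a$ and $b\le b'$.
- $[I,a,b]\le_2[J,a',b']$ if some $c\in W_J$ satisfies $a'c\le a$, $b=b'c$ and $\ell(b)=\ell(b')+\ell(c)$.

The generators of $W\times W$ act on $V$ by $(1,s)[I,a,b]=[I,a,sb]$ and

$$(s,1)[I,a,b]=\begin{cases}[I,sa,b]&\text{if } sa\in W^I,\\ [I,a,bt]&\text{if } sa=at,\ t\in I.\end{cases}$$

Let $\mathcal M$ be the free $\mathcal R$-module with basis $(m_v)_{v\in V}$, and let $\tilde{\mathcal M}$ be the module of possibly infinite linear combinations of the $m_v$. For a generator $\sigma=(s,1)$ or $(1,s)$, the operator $T_\sigma$ acts on both by

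$$T_\sigma m_v=\begin{cases}m_{\sigma v}&\text{if } d(\sigma v)>d(v),\\ m_{\sigma v}+\alpha m_v&\text{if } d(\sigma v)<d(v).\end{cases}$$

Springer's map $\Delta:\mathcal M\to\tilde{\mathcal M}$, written $\Delta(m_{v'})=\sum_v\tilde b_{v,v'}m_v$, is the bar-semilinear map satisfying:

- **(S1)** $\Delta T_\sigma=T_\sigma^{-1}\Delta$ for every generator $\sigma$.
- **(S2)** $\tilde b_{[I,a,b],[J,a',1]}$ equals $\bar\alpha^{|J|-|I|}R_{a'b,a}$ if $I\subseteq J$ and $b\in W_J$, and is $0$ otherwise.

These conditions determine $\Delta$, since the $m_{[J,a',1]}$ generate $\mathcal M$ under the $T_{(1,s)}$.

**The twisted order** [CD, §§3–4]. Let $A$ be the set of reflections of $\hat W$ outside $W$, and put

$$\ell_A(x)=\ell(x)-2\,\#\{t\in A: xt<x\}.$$

Draw an *arrow* $x\to y$ if $y=xt$ for a reflection $t$ and $\ell_A(x)<\ell_A(y)$. The order $\le_A$ is generated by the arrows. Dyer's polynomials $R^A_{x,y}$, extended by zero, are by definition the unique family satisfying:

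- **(R1)** $R^A_{1,1}=1$, and $R^A_{x,y}=0$ unless $x\le_A y$.
- **(R2)** If $x\le_A y$, $s\in\hat S$ and $sy\to y$, then
$$R^A_{x,y}=\begin{cases}R^A_{sx,sy}&\text{if } sx\to x,\\ R^A_{sx,sy}+\bar\alpha R^A_{x,sy}&\text{if } x\to sx.\end{cases}$$

Our proof reestablishes the existence of both $\Delta$ and $R^A$. For completeness, the uniqueness of $R^A$ is checked in §6.1.

**Theorem (Chen–Dyer).** *Let $\Omega=\bigcup_{I\subseteq S}Wz_IW$, ordered by $\le_A$, and let $\varphi([I,a,b])=az_Ib^{-1}$.*

*(i) $\Omega$ is locally closed: if $x\le_A y\le_A z$ with $x,z\in\Omega$, then $y\in\Omega$. In fact $\Omega$ is an upper set.*

*(ii) $\varphi:V\to\Omega$ is an isomorphism of posets.*

*(iii) $\ell_A(\varphi(v))=d(v)-|S|$ for all $v\in V$.*

*(iv) $\varphi((g,h)v)=g\varphi(v)h^{-1}$ for all $g,h\in W$ and $v\in V$.*

*(v) $\tilde b_{v,v'}=R^A_{\varphi(v),\varphi(v')}$ for all $v,v'\in V$.*

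## 3. Textbook facts

We use the following facts; see [BB, Chapters 1, 2, 4] or [Hu, Chapter 5].

**Words.** We use the strong exchange property, the subword description of Bruhat order, and the fact that every word contains a reduced subword with the same product. All reduced words of an element use the same set of letters. There are exactly $\ell(x)$ reflections $t$ with $xt<x$. Each $x\in\hat W$ has a unique *parabolic factorization* $x=wb$ with $w\in\hat W^S$ and $b\in W$, and then $\ell(x)=\ell(w)+\ell(b)$. The same holds for $W=W^IW_I$.

**Roots.** Let $e_t$ be the positive root of a reflection $t$ in the geometric representation of $\hat W$. Then $xt>x$ if and only if $x(e_t)$ is positive. A simple reflection $s$ permutes the positive roots other than $e_s$. Hence

$$\text{if } xt\ne sx,\text{ then }\quad xt<x\iff sxt<sx. \tag{1}$$

Taking $t\in S$ gives *Deodhar's lemma*: for $w\in\hat W^S$ and $s\in\hat S$, either $sw\in\hat W^S$, or $sw=wt>w$ for some $t\in S$.

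**The scalar product.** Define an $\mathcal R$-bilinear form on $H$ by $\langle T_x,T_y\rangle=\delta_{x,y}$. Left and right multiplication by $T_s$ are self-adjoint, because their matrices are direct sums of the symmetric block $\left(\begin{smallmatrix}0&1\\1&\alpha\end{smallmatrix}\right)$. The same then holds for $T_s^{-1}$.

## 4. The two formulas

The bijection $\theta$ plays no role in this section.

Let $x=wb$ be a parabolic factorization. Of the $\ell(x)$ reflections $t$ with $xt<x$, those in $W$ are the $\ell(b)$ reflections with $bt<b$. Therefore

$$\ell_A(wb)=\ell(b)-\ell(w). \tag{2}$$

If $h\in W$ and $g\in\hat W$ has parabolic factorization $w'c$, it follows that

$$\ell_A(gh)=\ell(ch)-\ell(w')\ge \ell(h)-\ell(g). \tag{3}$$

**Proposition 1.** *Put $U(x)=\{y:x\le_A y\}$. For $w\in\hat W^S$ and $b\in W$,*

$$U(wb)=\{gh: g\le w,\ h\in W,\ h\ge b\}.$$

*Proof.* We first find the directions of the arrows. Let $x=wb$, and let $t$ be a reflection with $xt<x$.

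- If $t\in W$, then $bt<b$, so $xt\to x$ by (2).
- If $t\notin W$, strong exchange must delete a letter of $w$. So $xt=gb$ with $\ell(g)<\ell(w)$, and $x\to xt$ by (3).

Thus the direction of the arrow between $y$ and $yt$ depends only on $t$ and on whether $yt<y$. By (1), left multiplication by $s\in\hat S$ preserves all arrows except those of the form $y\to sy$.

Consequently, *if $X$ is an upper set, so are $X\cup sX$ and $X\cap sX$.* Indeed, an arrow $y\to sy$ cannot leave these $s$-stable sets, and no other arrow can leave $X$ or $sX$.

Now induct on $\ell(w)$. The arrows leaving an element $h\in W$ are the $h\to ht$ with $t\in W$ and $ht>h$. This settles the case $w=1$. Otherwise choose $s\in\hat S$ with $sw<w$. Then $sw\in\hat W^S$ and $x\to sx$, where $x=wb$. We claim that

$$U(x)=U(sx)\cup sU(sx). \tag{4}$$

The right side is an upper set containing $x$, which gives $\subseteq$. The set $U(x)\cap sU(x)$ is an $s$-stable upper set containing $sx$, which gives $\supseteq$. The elements $\le w$ are exactly the $g$ and $sg$ with $g\le sw$, so (4) completes the induction. ∎

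For a parabolic factorization $x=wb$, put $E_x=\overline{T_w}\,T_b$. For $s\in\hat S$ and $t\in S$ we have

$$T_sE_x=\begin{cases}E_{sx}&\text{if } x\to sx,\\ E_{sx}+\alpha E_x&\text{if } sx\to x,\end{cases}\qquad
E_xT_t=\begin{cases}E_{xt}&\text{if } x\to xt,\\ E_{xt}+\alpha E_x&\text{if } xt\to x.\end{cases} \tag{5}$$

By (2), the right-hand rule is the usual rule for $T_bT_t$. For the left-hand rule, the quadratic relation reduces us to the case $x\to sx$, and we apply Deodhar's lemma.

- If $sw\in\hat W^S$, then $sw<w$ by (2), so $T_s\overline{T_w}=\overline{T_{sw}}$.
- If $sw=wr$ with $r\in S$, then $rb>b$ by (2). Also $T_sT_w=T_wT_r$, which gives $T_s\overline{T_w}=\overline{T_w}T_r$.

In both cases $T_sE_x=E_{sx}$, which proves (5).

**Proposition 2.** *For all $x,y\in\hat W$, we have $R^A_{x,y}=\langle E_x,\overline{E_y}\rangle$.*

*Proof.* We check (R1) and (R2) for $\rho(x,y)=\langle E_x,\overline{E_y}\rangle$. If $sy\to y$, then $\overline{E_y}=T_s^{-1}\overline{E_{sy}}$, so

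$$\rho(x,y)=\langle T_s^{-1}E_x,\overline{E_{sy}}\rangle .$$

By (5), $T_s^{-1}E_x$ equals $E_{sx}$ if $sx\to x$, and $E_{sx}+\bar\alpha E_x$ if $x\to sx$. This gives (R2).

If $y=w'h$ is a parabolic factorization, then $\overline{E_y}=T_{w'}\overline{T_h}=\sum_{c\le h}R_{c,h}T_{w'c}$. Hence, for $b\in W$,

$$\rho(b,y)=\begin{cases}R_{b,y}&\text{if } y\in W,\\ 0&\text{otherwise.}\end{cases} \tag{6}$$

In particular $\rho(1,1)=1$. For a general $x=wb$, self-adjointness gives

$$\rho(x,y)=\langle T_b,\overline{T_{w^{-1}}E_y}\rangle .$$

By (5), $T_{w^{-1}}E_y$ is a linear combination of the $E_{g^{-1}y}$ with $g\le w$. So if $\rho(x,y)\neq0$, then (6) shows that some such $h=g^{-1}y$ lies in $W$ and satisfies $h\ge b$. By Proposition 1, $x\le_A gh=y$. This gives (R1). ∎

## 5. Proof of the theorem

### Normal form, and parts (iii) and (iv)

The element $z_I$ commutes with $W_I$. Appending a previously unused letter to a reduced word keeps it reduced. Hence, for $g\in W$,

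$$\ell(gz_I)=\ell(g)+|S|-|I|.$$

The element $gz_I$ determines $I$, through its letters outside $S$, and therefore also determines $g$.

We claim that *$az_I\in\hat W^S$ for every $a\in W^I$.* We must show that the root $az_I(e_s)$ is positive for each $s\in S$. If $s\in I$, this root is $a(e_s)$, which is positive. If $s\notin I$, apply the letters of $az_I$ to $e_s$ from right to left. The vector is unchanged until we reach $\theta(s)$, which gives it a positive $e_{\theta(s)}$-coordinate. A simple reflection changes only its own coordinate, and $\theta(s)$ does not occur again. So the resulting root has a positive coordinate and is positive, as claimed.

Thus $(az_I)\,b^{-1}$ is the parabolic factorization of $\varphi([I,a,b])$. This shows that $\varphi$ is injective, and (2) gives (iii).

If $g=ac$ with $a\in W^K$ and $c\in W_K$, then $gz_K$ has parabolic factorization $(az_K)\,c$. Hence $\varphi$ maps onto $\Omega$. Uniqueness of the factorization also shows that, for $g,c\in W$ and $a'\in W^J$,

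$$gz_K=a'z_Jc\iff K=J,\ \ c\in W_J,\ \ g=a'c. \tag{7}$$

It suffices to check (iv) on generators. The only case that is not immediate is $sa=at$ with $t\in I$. In that case $s\,az_Ib^{-1}=az_I(bt)^{-1}$, as required.

### Parts (i) and (ii)

By the subword property,

$$\{y:y\le az_I\}=\{gz_K: g\le a,\ K\supseteq I\}. \tag{8}$$

Proposition 1 therefore gives

$$U(az_Ib^{-1})=\{gz_Kh^{-1}: g\le a,\ K\supseteq I,\ h\in W,\ h\ge b\}. \tag{9}$$

This set lies in $\Omega$, which proves (i).

Write $h=b'c$ in (9) and apply (7). We find that $\varphi([I,a,b])\le_A\varphi([J,a',b'])$ if and only if

$$I\subseteq J,\quad\text{and some } c\in W_J \text{ satisfies } a'c\le a \text{ and } b\le b'c. \tag{10}$$

Both $\le_1$ and $\le_2$ are special cases of (10), so $\varphi$ preserves order.

Conversely, assume (10). The concatenation of reduced words for $b'$ and $c$ contains a reduced word for $b'c$, and hence one for $b$. So $b=b''c'$ with $b''\le b'$, $c'\le c$ and $\ell(b)=\ell(b'')+\ell(c')$. Since $c'\in W_J$ and $a'c'\le a'c\le a$, we obtain

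$$[I,a,b]\le_2[J,a',b'']\le_1[J,a',b'].$$

This proves (ii).

### Part (v)

Let $\iota:\mathcal M\to H$ be the linear map $m_v\mapsto E_{\varphi(v)}$. By (iii), (iv) and (5), it turns $T_{(s,1)}$ and $T_{(1,s)}$ into left and right multiplication by $T_s$.

Pair $\mathcal M$ with $\tilde{\mathcal M}$ by $m_v\cdot m_{v'}=\delta_{v,v'}$. Each $T_\sigma$ is self-adjoint for this pairing, since it has the same symmetric blocks as in §3. Define a semilinear map $\Delta':\mathcal M\to\tilde{\mathcal M}$ by

$$m\cdot\Delta'(n)=\langle\iota(m),\overline{\iota(n)}\rangle\qquad(m,n\in\mathcal M).$$

By Proposition 2, its matrix entries are the $R^A_{\varphi(v),\varphi(v')}$. So it suffices to show that $\Delta'$ satisfies (S1) and (S2).

Condition (S1) follows from self-adjointness, used first in $H$ and then in $\mathcal M$:

$$m\cdot\Delta'(T_\sigma n)=\langle\iota(T_\sigma^{-1}m),\overline{\iota(n)}\rangle=(T_\sigma^{-1}m)\cdot\Delta'(n)=m\cdot T_\sigma^{-1}\Delta'(n).$$

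For (S2), the coefficient of $m_{[I,a,b]}$ in $\Delta'(m_{[J,a',1]})$ is

$$\langle\overline{T_{az_I}}\,T_{b^{-1}},\,T_{a'z_J}\rangle=\langle\overline{T_{az_I}},\,T_{a'z_Jb}\rangle .$$

Now expand, taking the product in increasing order:

$$\overline{T_{az_I}}=\overline{T_a}\prod_{s\in S\setminus I}(T_{\theta(s)}+\bar\alpha)=\sum_{g\in W}\ \sum_{K\supseteq I}\bar\alpha^{|K|-|I|}R_{g,a}\,T_{gz_K}.$$

By (7), the coefficient of $T_{a'z_Jb}$ is $\bar\alpha^{|J|-|I|}R_{a'b,a}$ if $I\subseteq J$ and $b\in W_J$, and is $0$ otherwise. This is (S2). Hence $\Delta'=\Delta$, and the theorem is proved. ∎

## 6. Complements

### 6.1. Uniqueness in the definition of $R^A$

Let $D$ be the difference of two families satisfying (R1) and (R2). We show that $D_{x,y}=0$ by induction on $\ell(w)$, where $x=wb$ is the parabolic factorization. We may assume $x\le_A y$.

If $w=1$, then $x,y\in W$ and $x\le y$ by Proposition 1. Then (R2) gives $D_{x,y}=0$ by induction on $\ell(y)$.

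Otherwise choose $s$ with $sw<w$, so that $x\to sx$ and $D_{sx,z}=0$ for all $z$. If $y\to sy$, then $sx\le_A sy$ by (4), and (R2) gives $D_{x,y}=D_{sx,sy}=0$. If $sy\to y$, then $D_{x,y}=D_{sx,sy}+\bar\alpha D_{x,sy}=0$ by the previous case.

### 6.2. Springer's conjecture

**Corollary** [CD]. *For $v,v''\in V$, we have $\sum_{v'}\tilde b_{v,v'}\overline{\tilde b_{v',v''}}=\delta_{v,v''}$.*

*Proof.* Let $P=(R^A_{x,y})_{x,y\in\hat W}$. By (i) and (v), it suffices to show that $C=P\bar P-\mathrm{Id}$ is zero. By Proposition 1, (3) and the finiteness of $S$, each $U(x)$ has only finitely many elements with $\ell_A$ below a given bound. So all the matrix products below involve only finite sums.

Fix $s\in\hat S$, and let $M$ be the symmetric block-diagonal matrix of the left-hand rule in (5). The identity $\langle T_sE_x,\overline{T_sE_y}\rangle=\langle E_x,\overline{E_y}\rangle$ says that $MP\bar M=P$. Applying the bar gives $\bar M\bar PM=\bar P$. Thus

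$$MP\bar P=P\bar M^{-1}\bar P=P\bar PM,$$

so $MC=CM$. Row $x$ of $MC$ is row $sx$ of $C$ plus a multiple of row $x$ of $C$. Hence, if row $x$ of $C$ vanishes, so does row $sx$. Row $1$ vanishes by (6), because the bar map on $H$ is an involution. Therefore $C=0$. ∎

### 6.3. The finite case

Suppose $W$ is finite, with longest element $w_0$. By (2), $\ell(xw_0)=\ell(w_0)-\ell_A(x)$. So $x\mapsto xw_0$ carries $\le_A$ to reverse Bruhat order. The product $w_0z_\emptyset w_0$ is reduced, so the subword property gives

$$\Omega w_0=\Omega=\{x:x\le w_0z_\emptyset w_0\}.$$

Finally, $E_x=\overline{T_{xw_0}}\,T_{w_0}$, so Proposition 2 gives $R^A_{x,y}=R_{yw_0,\,xw_0}$.

Thus $\varphi'(v)=\varphi(v)w_0$ is an isomorphism from $V$ onto an interval in reverse Bruhat order, and $\tilde b_{v,v'}=R_{\varphi'(v'),\varphi'(v)}$. This is the form in which [CD] apply the theorem to the wonderful compactification.
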